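# A short proof that the edge limit of Brownian motion on $\mathrm{GL}_N(\mathbb C)$ is determinantal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirsajjadi proved that the edge limit of the singular values of Brownian motion on $\mathrm{GL}_N(\mathbb C)$ is determinantal in space and time from every initial state, with an explicit double-contour kernel. We give a short proof of the full theorem. For an initial state with finitely many distinct particles, the residues of the claimed kernel are Brownian martingales, and their determinant is the Girsanov density of the particle system. This verifies the formula on a dense set of states. One inequality then extends it to all states.

## 1. The theorem

Fix $\theta\in\mathbb R$. Let $Y_N$ solve $dY_N=Y_N\,dW_N+\theta Y_N\,dt$, where the entries of the $N\times N$ matrix $W_N$ have independent standard Brownian real and imaginary parts. Let $y_1(t)\ge\dots\ge y_N(t)$ be the squared singular values of $Y_N(t/4)$. Put
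$$x_i^N(t)=N^{-1}e^{-Nt/2}y_i(t)\quad(i\le N),\qquad x_i^N(t)=0\quad(i>N).$$
The process $X^N=\big((x_i^N)_{i\ge1},\sum_i x_i^N\big)$ takes values in
$$\Upsilon=\Big\{\upsilon=(x,\gamma):\ x_1\ge x_2\ge\dots\ge0,\ \ \sum_i x_i\le\gamma<\infty\Big\},$$
which carries the topology of coordinatewise convergence. For $\upsilon\in\Upsilon$ put
$$\delta=\gamma-\sum_i x_i,\qquad \varphi_\upsilon(\zeta)=e^{-\delta\zeta}\prod_{i\ge1}(1-x_i\zeta).$$

Two known facts specify the processes. Both belong to the setup of the theorem in [M], and neither concerns correlation functions.

**(F1) The singular value equation** (see [JO] or [M, (1.3)]). If the $y_i(0)$ are positive and distinct, then $\eta_i=\log y_i$ satisfy
$$d\eta_i=db_i+\frac\theta2\,dt+\frac12\sum_{j\ne i}\coth\frac{\eta_i-\eta_j}{2}\,dt,$$
where the $b_i$ are independent standard Brownian motions.

**(F2) The definition of the limit** ([AM], restated as [M, Theorem 1.2]). There is a Feller diffusion $X(t)=\big((x_i(t))_{i\ge1},\gamma(t)\big)$ on $\Upsilon$ with the following property. If $X^N(0)\to\upsilon$, then $X^N$ converges in law in $C([0,\infty);\Upsilon)$ to $X$ started from $\upsilon$.

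We use the usual definition of a determinantal process. Let $\xi=(\xi_i(t))$ be a family of particles in $[-\infty,\infty)$. For times $s_1,\dots,s_n>0$, not necessarily distinct, and $f\in C_c(\mathbb R^n)$, put
$$S_f(\xi)=\sum_\iota f\big(\xi_{\iota(1)}(s_1),\dots,\xi_{\iota(n)}(s_n)\big).$$
The sum is over all choices of labels $\iota(1),\dots,\iota(n)$ such that the pairs $(\iota(\alpha),s_\alpha)$ are distinct. Terms containing $-\infty$ are zero. We call $\xi$ *determinantal with kernel $K$* if, for all $n$, all times and all $f$,
$$\mathbb E\,S_f(\xi)=\int_{\mathbb R^n}f(u)\,\det\big[K(s_\alpha,u_\alpha;s_\beta,u_\beta)\big]_{\alpha,\beta=1}^n\,du.\tag{1}$$
Equivalently, for every finite set $\mathcal T$ of positive times, these determinants are the correlation functions of the configuration in $\mathcal T\times\mathbb R$.

**Theorem** (Mirsajjadi [M, Theorems 1.3 and 1.4]). *Let $\theta\in\mathbb R$, let $X$ start from any $\upsilon=(x,\gamma)\in\Upsilon$, and let $\log x_1<A<L$, with $\log0=-\infty$. Let $\Gamma=L+\mathrm i\mathbb R$ be oriented upward. Let $\Lambda$ be the positively oriented boundary of the half-strip $\{\operatorname{Re}z\le A,\ |\operatorname{Im}z|\le\pi\}$. Then $(\log x_i(t))_{i\ge1,\,t>0}$ is determinantal with kernel*
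$$\begin{aligned}
\mathcal K^{(\theta)}(s,u;t,v)={}&-\frac{\mathbf 1_{s<t}}{\sqrt{2\pi(t-s)}}\exp\Big(-\frac{(tu-sv)^2}{2st(t-s)}\Big)\\
&+\frac1{(2\pi\mathrm i)^2\sqrt{st}}\int_\Gamma dw\int_\Lambda dz\ \frac{1}{e^{w-z}-1}\,\frac{\varphi_\upsilon(e^{-w})}{\varphi_\upsilon(e^{-z})}\\
&\quad\times\exp\Big(\frac{w^2}{2s}-\frac{w(u-\theta s/2)}s-\frac{z^2}{2t}+\frac{z(v-\theta t/2)}t-\frac{z-w}2\Big).
\end{aligned}$$

This is Theorem 1.4 of [M]. The fixed-time kernel in Theorem 1.3 of [M] is the transpose $\mathcal K^{(\theta)}(t,v;t,u)$, so that theorem is the case of a single time.

## 2. Previous work and what is new

Ahn [Ah] found the extended kernel of the limit when $Y_N(0)$ is the identity. Assiotis and Mirsajjadi [AM] constructed $X$ from every initial state, and Assiotis and Li [AL2] characterised it by a martingale problem. To my knowledge, the only proof of the theorem above is the one in [M].

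That proof starts from non-colliding Brownian bridges. It applies the Eynard–Mehta theorem [EM] and inverts the resulting matrix by extending a computation of Johansson [J]. It then sends the length of the bridges to infinity, rescales the kernel, and sends $N$ to infinity.

**What is new here is the proof.** It still passes through finite $N$, since $X$ is defined as a limit, but most of the other steps disappear.

| In [M] | Here |
|---|---|
| Bridge kernel, by Cramer's rule, a Fourier representation and Vandermonde ratios | Take residues in the claimed kernel (Lemma 1) |
| Infinite-horizon limit of both the bridge laws and their kernels | Not needed |
| $N$-dependent shifts, conjugations and contours | Not needed: we start from the rescaled equation (4) |
| Separate estimates on the pieces of the contour | The single bound (9) |
| Laplace functionals, Fredholm series and Hadamard's inequality | Uniform integrability in (1) |

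We also quote less. Beyond (F1) and (F2) we use only textbook probability and analysis. In particular, we do not assume the Karlin–McGregor formula, the Eynard–Mehta theorem, or the transition density of non-colliding Brownian motions with drift.

Several ideas are borrowed. Determinants of martingales built from Lagrange interpolation are due to Katori and Tanemura [KT] and Katori [K1]; hyperbolic finite systems appear in [K2]. Assiotis [As] uses related backward flows of polynomials. The path exchange in Lemma 2 is that of Karlin and McGregor [KM]. The matrix identity in Lemma 3 is a finite-matrix form of the Tracy–Widom proof [TW] of the Eynard–Mehta theorem. Passing to a limit through a Laguerre–Pólya function follows [AL1] and [M].

## 3. Proof

Put $\xi_i(t)=\log x_i(t)-\theta t/2$, and define $\xi^N$ from $x^N$ in the same way. Write
$$p_t(z,v)=\frac{e^{-(z-v)^2/2t}}{\sqrt{2\pi t}},\qquad q_s(u,w)=\frac{e^{(w-u)^2/2s}}{\mathrm i\sqrt{2\pi s}},\qquad G_\upsilon(z,w)=\frac{1}{2\sinh\frac{w-z}2}\,\frac{\varphi_\upsilon(e^{-w})}{\varphi_\upsilon(e^{-z})},$$
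and
$$K_\upsilon(s,u;t,v)=-\mathbf 1_{s<t}\,p_{t-s}(u,v)+\int_\Gamma dw\,q_s(u,w)\int_\Lambda\frac{dz}{2\pi\mathrm i}\,G_\upsilon(z,w)\,p_t(z,v).\tag{2}$$
The integral converges absolutely, by (9) below. Expanding the squares gives
$$\mathcal K^{(\theta)}\big(s,u+\tfrac{\theta s}2;\,t,v+\tfrac{\theta t}2\big)=e^{-u^2/2s}\,K_\upsilon(s,u;t,v)\,e^{v^2/2t}.\tag{3}$$
The two outer factors cancel in the determinants in (1). So we must show that **$\xi$ is determinantal with kernel $K_\upsilon$.**

### 3.1. Finitely many distinct particles

In this subsection $N$ is fixed, $\upsilon=X^N(0)$, and $x_j^N(0)=e^{a_j}$ with $A>a_1>\dots>a_N>-\infty$. Thus
$$\varphi_\upsilon(e^{-z})=\prod_{j=1}^N(1-e^{a_j-z}).$$
Put $\lambda_k=k-\frac12$ and consider the Vandermonde determinant
$$h(r)=\det\big[e^{-\lambda_kr_i}\big]_{i,k=1}^N=\prod_i e^{-r_i/2}\prod_{i<j}(e^{-r_j}-e^{-r_i}).$$
It is positive on the chamber $\{r_1>\dots>r_N\}$ and vanishes on its boundary. Moreover,
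$$\partial_i\log h(r)=-\frac12+\sum_{j\ne i}\frac1{e^{r_i-r_j}-1}=-\frac N2+\frac12\sum_{j\ne i}\coth\frac{r_i-r_j}2 .$$
Since $\xi_i^N=\eta_i-(N+\theta)t/2-\log N$, fact (F1) says that $\xi^N=(\xi^N_1,\dots,\xi^N_N)$ solves
$$d\xi^N=db+\nabla\log h(\xi^N)\,dt,\qquad \xi^N(0)=a.\tag{4}$$

**Lemma 1 (the residues).** *We have*
$$K_\upsilon(s,u;t,v)=-\mathbf 1_{s<t}\,p_{t-s}(u,v)+\sum_{j=1}^NM_j(s,u)\,p_t(a_j,v),\tag{5}$$
*where, for some real constants $c_{kj}$,*
$$M_j(s,u)=\sum_{k=1}^Nc_{kj}\,e^{-\lambda_ku-\lambda_k^2s/2}\qquad\text{and}\qquad M_j(0,a_i)=\mathbf 1_{i=j}.\tag{6}$$

*Proof.* Fix $w\in\Gamma$. The only poles of $G_\upsilon(\cdot,w)$ in the half-strip are $a_1,\dots,a_N$. They are simple, and the residue at $a_j$ is
$$\ell_j(w)=e^{(a_j-w)/2}\prod_{k\ne j}\frac{1-e^{a_k-w}}{1-e^{a_k-a_j}}.$$
As $\operatorname{Re}z\to-\infty$ in the strip, $|\varphi_\upsilon(e^{-z})|\to\infty$, so $G_\upsilon$ stays bounded, while $p_t(z,v)$ has uniform Gaussian decay. By the residue theorem, the inner integral in (2) is $\sum_j\ell_j(w)p_t(a_j,v)$.

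The entire function $\ell_j$ has the form $\sum_{k=1}^Nc_{kj}e^{-\lambda_kw}$ and satisfies $\ell_j(a_i)=\mathbf 1_{i=j}$. The Gaussian integral
$$\int_\Gamma q_s(u,w)\,e^{-\lambda w}\,dw=e^{-\lambda u-\lambda^2s/2}$$
now gives (5) and (6). ∎

Let $B_1,\dots,B_N$ be independent Brownian motions started from $a_1,\dots,a_N$. By (6), $M_j(t,B_i(t))$ is a martingale with mean $\mathbf 1_{i=j}$. Products of independent martingales are martingales, so
$$H_t=\det\big[M_j(t,B_i(t))\big]_{i,j=1}^N$$
is a martingale with $H_0=1$.

**Lemma 2 (the density).** *Let $F$ be a bounded measurable function of the unlabelled configurations at finitely many times in $[0,T]$. Then $\mathbb E\,F(\xi^N)=\mathbb E\,[F(B)H_T]$.*

*Proof.* By (6), multiplicativity of the determinant, and $H_0=1$,
$$H_t=e^{-t\sum_k\lambda_k^2/2}\;h(B(t))/h(a).$$
Let $\tau$ be the first collision time of $B$. Then $H_\tau=0$ if $\tau<\infty$. Before $\tau$ we have $H>0$ and $dH=H\,\nabla\log h(B)\cdot dB$.

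Under the probability measure with density $H_{T\wedge\tau}=H_T\mathbf 1_{\tau>T}$, the process $B$ stays in the open chamber up to time $T$. By Girsanov's theorem [RY, Chapter VIII], it solves (4). The drift in (4) is locally Lipschitz in the open chamber, so the solution is unique in law up to its exit time. Hence
$$\mathbb E\,F(\xi^N)=\mathbb E\,[F(B)H_T;\ \tau>T].$$
On $\{\tau\le T\}$, exchange the two colliding paths after time $\tau$, taking the lexicographically first pair if there are several. By the strong Markov property this preserves the law of $B$. It also preserves $\tau$ and $F(B)$, and it changes the sign of $H_T$. Thus $\mathbb E\,[F(B)H_T;\ \tau\le T]=0$. ∎

**Lemma 3 (the correlations).** *The process $\xi^N$ is determinantal with kernel $K_\upsilon$.*

*Proof.* Fix $s_1,\dots,s_n\in(0,T]$. For $u\in\mathbb R^n$ define matrices of sizes $N\times n$, $n\times n$ and $n\times N$ by
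$$\Psi_{i\alpha}=p_{s_\alpha}(a_i,u_\alpha),\qquad P_{\alpha\beta}=\mathbf 1_{s_\alpha<s_\beta}\,p_{s_\beta-s_\alpha}(u_\alpha,u_\beta),\qquad\Phi_{\alpha j}=M_j(s_\alpha,u_\alpha).$$
By (5), the determinant required in (1) is $\det(\Phi\Psi-P)$.

Let $J\subset\{1,\dots,n\}$ be a set of indices with distinct times, listed as $\alpha_1,\dots,\alpha_m$ in increasing order of time. Put
$$V_{ij}(J)=\Psi_{i\alpha_1}P_{\alpha_1\alpha_2}\cdots P_{\alpha_{m-1}\alpha_m}\Phi_{\alpha_mj},\qquad V_{ij}(\varnothing)=\mathbf 1_{i=j}.$$
By the Markov and martingale properties, $V_{ij}(J)$ is the density of $(B_i(s_\alpha))_{\alpha\in J}$ at $(u_\alpha)_{\alpha\in J}$, multiplied by the conditional mean of $M_j(T,B_i(T))$ given these values.

Apply Lemma 2 with $F=S_f$. The rows of the matrix defining $H_T$ depend on different, independent paths. Therefore $\mathbb E\,S_f(\xi^N)=\int f\rho\,du$, where
$$\rho(u)=\sum_\iota\det\big[V_{ij}(\iota^{-1}(i))\big]_{i,j=1}^N\tag{7}$$
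and $\iota:\{1,\dots,n\}\to\{1,\dots,N\}$ ranges as in the definition of $S_f$.

Let $D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$. Since $P_{\alpha\beta}=0$ unless $s_\alpha<s_\beta$, the matrix $DP$ is nilpotent. By multilinearity in the rows, (7) is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in the determinant of
$$\sum_J V(J)\prod_{\alpha\in J}\varepsilon_\alpha=I_N+\sum_{m\ge1}\Psi(DP)^{m-1}D\Phi=I_N+\Psi(I_n-DP)^{-1}D\Phi .$$
The identities $\det(I+UV)=\det(I+VU)$ and $\det(I_n-DP)=1$ show that this determinant equals
$$\det\big(I_n+(I_n-DP)^{-1}D\Phi\Psi\big)=\det\big(I_n+D(\Phi\Psi-P)\big).\tag{8}$$
The coefficient of $\varepsilon_1\cdots\varepsilon_n$ in (8) is $\det(\Phi\Psi-P)$. ∎

### 3.2. All initial states

**Lemma 4 (continuity).** *Suppose $\upsilon_N\to\upsilon=(x,\gamma)$ in $\Upsilon$ and $x_1<e^A$. For fixed $s,t>0$ we have $K_{\upsilon_N}(s,u;t,v)\to K_\upsilon(s,u;t,v)$. These kernels are bounded uniformly for large $N$ and for $(u,v)$ in a compact set.*

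*Proof.* On $\Lambda$ we have $\operatorname{Re}e^{-z}\le e^{-A}$, because $e^{-z}$ is negative on the two rays and has modulus $e^{-A}$ on the segment. Comparing factor by factor gives $|\varphi_\upsilon(e^{-z})|\ge\varphi_\upsilon(e^{-A})>0$. Also $|\varphi_\upsilon(\zeta)|\le e^{\gamma|\zeta|}$ and $|\sinh\zeta|\ge\sinh\operatorname{Re}\zeta$. Hence
$$|G_\upsilon(z,w)|\le\frac{\exp(\gamma e^{-L})}{2\sinh\big(\frac{L-A}2\big)\,\varphi_\upsilon(e^{-A})}\qquad(z\in\Lambda,\ w\in\Gamma).\tag{9}$$

Next write $\varphi_\upsilon(\zeta)=e^{-\gamma\zeta}\prod_i(1-x_i\zeta)e^{x_i\zeta}$. Since $x_i\le\gamma/i$, the $i$-th factor is $1+O(i^{-2})$, uniformly for bounded $\gamma$ and fixed $\zeta$. So $\varphi_\upsilon(\zeta)$ is continuous in $\upsilon$. Thus $G_{\upsilon_N}\to G_\upsilon$ pointwise on $\Lambda\times\Gamma$, and (9) applied to $\upsilon_N$ bounds these functions uniformly for large $N$.

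The Gaussian factor $|q_s(u,w)p_t(z,v)|$ is integrable over $\Lambda\times\Gamma$, and its integral is locally bounded in $(u,v)$. This gives the uniform bound, and dominated convergence gives the limit. ∎

*Proof of the theorem.* Given $\upsilon=(x,\gamma)$, choose $Y_N(0)$ diagonal with
$$x_j^N(0)=x_j+\frac{\delta+2^{-j}}N\qquad(1\le j\le N).$$
These numbers are positive and strictly decreasing, and they lie below $e^A$ for large $N$. Their sum tends to $\gamma$, so $\upsilon_N:=X^N(0)\to\upsilon$. By Lemma 3, for large $N$,
$$\mathbb E\,S_f(\xi^N)=\int f(u)\det\big[K_{\upsilon_N}(s_\alpha,u_\alpha;s_\beta,u_\beta)\big]\,du.\tag{10}$$
By Lemma 4, the right side tends to the same integral with $K_\upsilon$.

For the left side, let $\mathcal T=\{s_1,\dots,s_n\}$. The sum $S_f(\xi)$ is a continuous function of $(X(t))_{t\in\mathcal T}\in\Upsilon^{\mathcal T}$. Indeed, each term is continuous, and $x_i\le\gamma/i$ shows that locally only finitely many terms can be nonzero. So (F2) gives $S_f(\xi^N)\to S_f(\xi)$ in law.

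Choose $R$ with $\operatorname{supp}f\subset[-R,R]^n$, and let $Z_N$ be the number of points of $\xi^N$ in $\mathcal T\times[-R,R]$. Then $|S_f(\xi^N)|\le\|f\|_\infty Z_N^n$. By Lemma 3, the $k$-th factorial moment of $Z_N$ is the integral of a $k\times k$ determinant of $K_{\upsilon_N}$ over $(\mathcal T\times[-R,R])^k$. By Lemma 4, it is bounded in $N$ for each $k$.

Hence $S_f(\xi^N)$ is bounded in $L^2$, and so is uniformly integrable. The left side of (10) therefore tends to $\mathbb E\,S_f(\xi)$. This proves (1) for $\xi$ and $K_\upsilon$, and (3) gives the theorem. ∎

**Remark.** The formula is also exact at finite $N$ for *every* deterministic initial matrix: $\xi^N$ is determinantal with kernel $K_{X^N(0)}$, even if singular values vanish or coincide. Indeed, $Y_N(t)=Y_N(0)\widetilde Y_N(t)$, where $\widetilde Y_N$ starts from the identity, so $X^N(t)$ depends continuously on $Y_N(0)$. Approximate $Y_N(0)$ by matrices with distinct positive singular values, and repeat the passage to the limit in (10) with $N$ fixed.
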